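\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\co{\colon\thinspace}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Rej}{\mathcal{R}}

\begin{document}
\title[Uncomputability of topological complexity]{Topological complexity is uncomputable for every infinite fundamental group}
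\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize 2020 Mathematics Subject Classification : 55M30, 03D35, 55P62, 06A07}

{\footnotesize Keywords : topological complexity, LS category, finite space, undecidability}

\begin{abstract}
Tanaka expressed the topological complexity of a finite polyhedron as the limit of a decreasing sequence of computable invariants of a finite space. We show that this limit cannot be computed even when the fundamental group is known in advance. For every infinite finitely presented group $G$, including $\Z$, no algorithm computes the topological complexity of closed manifolds with fundamental group $G$, even up to a bounded error. If $G$ contains $\Z^2$, then no algorithm distinguishes those of topological complexity at most $7$ from those of arbitrarily large Lusternik--Schnirelmann category.
\end{abstract}

\section{Introduction}

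Farber's \emph{topological complexity} \cite{Far03} counts the continuous rules needed to plan motions in a configuration space. We use the unreduced convention.

\begin{definition}
For a path--connected space $X$, the number $\TC(X)$ is the least size of an open cover of $X\times X$ over each member of which the end point fibration $X^I\to X\times X$ has a section. The Lusternik--Schnirelmann (LS) category $\cat(X)$ is the least size of a cover of $X$ by open sets that are contractible in $X$.
\end{definition}

A subset of $X\times X$ admits a section exactly when the two projections to $X$ are homotopic on it. A finite complex satisfies $\cat(X)\leq\TC(X)\leq 2\cat(X)-1$.

Following Gonz\'alez's simplicial approach \cite{Gon18}, Tanaka \cite{Tan18} attached to a finite space $P$ numbers $\CC^k(P)$, defined by means of the $k$th barycentric subdivision of $P\times P$. He proved that
\[
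\TC(P)=\CC^0(P)\geq \CC^1(P)\geq\cdots\geq\CC^\infty(P)=\TC(|\K(P)|),
\]
where $\K(P)$ is the order complex and $\CC^\infty(P)$ is the limit. Each $\CC^k(P)$ can be found by a finite search. To obtain a method of computing topological complexity, one only needs to know when to stop subdividing.

With no restriction on $P$ this is impossible for a familiar reason. The equality $\TC(X)=1$ means that $X$ is contractible, which is undecidable by Novikov's theorem (see \cite{VKF74,ST22}). That argument rests entirely on our inability to recognize the fundamental group. In applications the fundamental group of a configuration space is usually known, and is often as simple as $\Z$. We therefore fix a group $G$, and ask for an algorithm that is required to work only on inputs with fundamental group isomorphic to $G$. Our principal result rules this out whenever $G$ is infinite.

\begin{main}[Theorem \ref{mainA}]
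Let $G$ be any infinite finitely presented group. No algorithm computes $\TC(M)$ for closed triangulated manifolds $M$ with $\pi_1(M)\cong G$. More strongly, there is $\varepsilon>0$, independent of $G$, such that for no constant $c$ does an algorithm assign to these manifolds integers $a(M)$ with
\[
\TC(M)\leq a(M)\leq(1+\varepsilon)\TC(M)+c.
\]
\end{main}

For many groups, no approximation is possible at all, and the LS category is affected too.

\begin{main}[Theorem \ref{mainB}]
Let $G$ be a finitely presented group containing a direct product of two infinite finitely generated groups, for instance $G=\Z^2$, and let $m\geq 7$. Among closed triangulated manifolds $M$ with $\pi_1(M)\cong G$, no algorithm distinguishes those with $\TC(M)\leq 7$ from those with $\cat(M)>m$.
\end{main}

Thus Tanaka's sequence has no stopping rule, even for finite spaces with infinite cyclic fundamental group. Moreover, every algorithmic method of proving lower bounds for topological complexity fails to be sharp on some such space (Corollary \ref{finite}). We do not treat finite groups $G$.

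The earlier work closest to ours concerns simply connected spaces. There, homotopy groups are computable \cite{Bro57} and homotopy of maps is decidable \cite{FV20}, whereas the extension problem is undecidable \cite{CKMVW14,Man23}, as are some questions about loop space homology in unbounded degrees \cite{Ani85}. Hardness results for relatives of the LS category appear in \cite{Ama11,ST22}. On the way to the main theorems we find that homotopy of maps is undecidable for every infinite $G$, and that the vanishing of an element of $\pi_7$ is undecidable for $G=\Z^2$. Simulating counter machines in algebraic structures is a classical technique (see \cite{KS95,Umi16}). The idea that $\TC(X)$ reflects the relative position of two subspaces of $X$ comes from the lower bound of Grant, Lupton and Oprea for aspherical spaces \cite{GLO15}.

Section 2 prepares a counter machine, and shows that the Laplacian of any infinite group can serve as a counter. Section 3 turns a computation into a homotopy between two maps, and gives a cohomological obstruction for rejected inputs. In Section 4 we convert this obstruction into a jump in topological complexity. Section 5 proves Main Theorem B, and Section 6 returns to finite spaces.

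\section{Counter machines and the Laplacian of a group}

We fix disjoint recursively enumerable sets $\Acc$ and $\Rej$ of natural numbers that are \emph{recursively inseparable}: no decidable set contains $\Acc$ and misses $\Rej$. For example, one can take the indices of the programs that halt on their own index with output $0$ and with output $1$, respectively.

\begin{definition}
A \emph{machine} has a finite set $S$ of states, two distinguished states $q_0$ and $q_+$, and finitely many rules. A \emph{configuration} is a triple $c=(q;m_1,m_2)$, where $q\in S$ and the \emph{counters} $m_1,m_2$ are non--negative integers. A rule $(i;q,u;q',v)$ changes the state from $q$ to $q'$ and acts on the $i$th counter only. It is of one of two kinds.
\begin{itemize}
\item A \emph{shift} replaces the value $m+u$ by $m+v$, for any $m\geq0$.
\item A \emph{test} applies only if the value is $u$, and replaces it by $v$.
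\end{itemize}
We write $c\to c'$ if some rule takes $c$ to $c'$.
\end{definition}

\begin{lemma}\label{machine}
There exist a machine with an odd number $n\geq5$ of states and a computable sequence of configurations $c_j=(q_0;\ell_j,0)$ with the following properties.
\begin{enumerate}
\item If $j\in\Acc$, then finitely many moves take $c_j$ to a configuration with state $q_+$.
\item If $j\in\Rej$, then there is a finitely supported $\Q$--valued function $\chi$ on configurations such that $\chi(c_j)=1$, $\chi(c)=\chi(c')$ whenever $c\to c'$, and $\chi(c)=0$ whenever $c$ has state $q_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the prime number coding of Minsky \cite{Min67} and Conway \cite{Con72}, with an extra factor that makes the code increase. Take a register machine which, on input $j$, stops at an accepting instruction if $j\in\Acc$ and at a rejecting instruction if $j\in\Rej$. Assign distinct primes to its instructions and registers, and let $b$ be their product. Encode the situation at time $t$ by
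\[
\ell=p\cdot\prod_i p_i^{r_i}\cdot(b+1)^t,
\]
where $p$ is the prime of the current instruction and $r_i$ is the content of the register with prime $p_i$. Let $\ell_j$ be the initial code for the input $j$.

The residue $\rho\in\{0,\dots,b-1\}$ of $\ell$ modulo $b$ determines the instruction and the set of empty registers. Call $\rho$ \emph{active} or \emph{accepting} if it arises in this way from a non--halting or an accepting instruction, respectively. For active $\rho$, the next code is $a_\rho\ell$, where $a_\rho$ is a rational number whose denominator divides both $\rho$ and $b$. The factor $b+1$ ensures that $a_\rho\geq1$.

Our machine has states $q_0,q_0',q_+$, states $e_\rho,e'_\rho$ for active $\rho$, and idle states to adjust $n$. Its moves are
\begin{align*}
(q_0;m_1+b,m_2)&\to(q_0';m_1,m_2), & (q_0';m_1,m_2)&\to(q_0;m_1,m_2+1),\\
(q_0;\rho,m_2)&\to(e_\rho;a_\rho\rho,m_2), & (e_\rho;m_1,m_2+1)&\to(e'_\rho;m_1,m_2),\\
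(e'_\rho;m_1,m_2)&\to(e_\rho;m_1+a_\rho b,m_2), & (e_\rho;m_1,0)&\to(q_0;m_1,0)
\end{align*}
for active $\rho$, and $(q_0;\rho,m_2)\to(q_+;\rho,m_2)$ for accepting $\rho$. At most one move applies to each configuration. If $\ell$ has active residue $\rho$, then $(q_0;\ell,0)$ is taken to $(q_0;a_\rho\ell,0)$. This proves (1).

If $j\in\Rej$, the run from $c_j$ ends at a configuration $c_*$ with state $q_0$ to which no move applies. Let $\chi$ be the characteristic function of the set of configurations whose run ends at $c_*$. All the required properties are clear except finiteness of the support. Give $(q;m_1,m_2)$ the weight
\[
m_1+bm_2,\qquad m_1+b(m_2+1),\qquad m_1+a_\rho bm_2,\qquad m_1+a_\rho b(m_2+1)
\]
for $q\in\{q_0,q_+\}$, $q=q_0'$, $q=e_\rho$ and $q=e'_\rho$, respectively. No move lowers the weight, and only finitely many configurations have weight at most that of $c_*$.
\end{proof}

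We keep this machine for the rest of the paper. For a group $H$ with a finite generating set, its \emph{Laplacian} is $\Delta=\sum_s(2-s-s^{-1})\in\Z[H]$, where $s$ runs over the generators. The element $\Delta^m$ will represent the counter value $m$. The next lemma allows us to read this value, and is the only place where infiniteness is used. It amounts to the surjectivity of the Laplacian on functions, noted in \cite{CC09}.

\begin{lemma}\label{phi}
If $H$ is infinite, there is a linear map $\varphi\co\Q[H]\to\Q[[T]]$ with $\varphi(1)=1$ and $\varphi(v\Delta)=T\varphi(v)$ for all $v$.
\end{lemma}

\begin{proof}
Suppose that $v\Delta=0$ and $v\neq0$. Then each coefficient of $v$ is the mean of the coefficients at the neighboring vertices of the Cayley graph. The finite set on which their absolute value is largest is thus closed under taking neighbors, which is impossible. Hence right multiplication by $\Delta$ is injective.

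Let $\varphi_0$ be the augmentation. It vanishes on $\Q[H]\Delta$, so $1\notin\Q[H]\Delta$. For $m\geq1$ we can therefore choose inductively a linear functional $\varphi_m$ with $\varphi_m(v\Delta)=\varphi_{m-1}(v)$ and $\varphi_m(1)=0$. Put $\varphi=\sum_m\varphi_mT^m$.
\end{proof}

When $j\in\Rej$ is given, we set $A=\Q[T]/(T^N)$, where $N$ exceeds every counter value in the support of $\chi$, and we regard $\varphi$ as a map to $A$.

\begin{remark}\label{effective}
The complexes below depend on $j$ only through one map $u\circ\delta^{\ell_j}\circ v$, where $u,\delta,v$ are fixed maps of finite complexes. They are obtained from this map and other fixed data by a fixed sequence of products and homotopy pushouts. Triangulate mapping cylinders of the fixed maps once and for all, with matching ends. By laying $\ell_j$ copies of the cylinder of $\delta$ end to end, an algorithm can output a simplicial complex of the required homotopy type, whose dimension is independent of $j$. This is what we mean by a \emph{computable sequence} of complexes.
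\end{remark}

\section{Homotopy of maps from a product of spheres}

We only form Whitehead products of classes of odd dimension at least $3$. On these classes the product is bilinear, antisymmetric and $\pi_1$--equivariant, and it satisfies the Jacobi identity without signs.

By a \emph{Lie algebra} we mean a graded Lie algebra over $\Q$ concentrated in positive even degrees. If $L$ has finite type, its cochain algebra is a minimal Sullivan algebra. The realization $\langle L\rangle$ of this algebra is a simply connected space, functorial in $L$, with isomorphisms $\pi_{k+1}\langle L\rangle\cong L_k$ that carry Whitehead products to brackets \cite[\S\S13, 17, 23]{FHT01}. If $L$ is the union of an increasing sequence of subalgebras of finite type, we let $\langle L\rangle$ be the telescope of their realizations.

In this section and the next, $G$ is an infinite finitely presented group, $K$ is a finite presentation complex of $G$, and $\Delta$ is its Laplacian. Put
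\[
E=\prod_{q\in S}S^3,\qquad d=\dim E=3n.
\]
Let $a_q\in H^3(E;\Q)$ be the standard generators and let $\mu\in H^d(E;\Q)$ be their product. For a based map $f\co E\to Y$ and $w\in\pi_d(Y)$, write $f\#w$ for the composite of the pinch map $E\to E\vee S^d$ with $(f,w)$. This defines an action of $\pi_d(Y)$ on based homotopy classes.

\begin{definition}
Consider the wedge
\[
B=(K\times E)\vee S^{d-8}\vee S^3\vee S^3\vee S^3,
\]
and denote the classes of its four spheres by $x_1,o_1,x_2,o_2$, in this order. For $q\in S$, we also write $q\in\pi_3(B)$ for the corresponding factor of $E$. Note that $G$ fixes $q$. The complex $Y$ is obtained from $B$ by attaching a cell along each of the following classes:
\begin{enumerate}
\item[(Y1)] $[q,o_i]$ and $[q_+,x_i]$, for $q\in S$ and $i=1,2$;
\item[(Y2)] $[q,\Delta^ux_i]-[q',\Delta^vx_i]$, for each shift $(i;q,u;q',v)$;
\item[(Y3)] $\bigl[[q,\Delta^ux_i]-[q',\Delta^vx_i],\,o_i\bigr]$, for each test $(i;q,u;q',v)$.
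\end{enumerate}
To a configuration $c=(q;m_1,m_2)$ we assign
\[
w(c)=\bigl[\,[[q,\Delta^{m_1}x_1],o_1],\ [\Delta^{m_2}x_2,o_2]\,\bigr]\in\pi_d(Y).
\]
Let $f\co E\to Y$ be the inclusion, and put $g_j=f\#w(c_j)$. Finally, $Y_j$ is obtained from $Y$ by attaching a second copy of $K\times E$ along a cellular representative of $\id_K\vee g_j\co K\vee E\to Y$.
\end{definition}

The complex $Y_j$ has dimension $d+2$ and fundamental group $G$. The two copies of $K\times E$ give maps $\bar f,\bar g\co K\times E\to Y_j$ extending $f$ and $g_j$. The retraction $B\to K\times E$ that collapses the four spheres kills (Y1)--(Y3) and $w(c_j)$. It therefore extends to a map
\[
R\co Y_j\to K\times E\qquad\text{with}\qquad R\bar f=\id,\quad R\bar g\simeq\id.
\]
Remark \ref{effective} applies, with $\delta\co B\to B$ the map that sends $x_1$ to $\Delta x_1$ and fixes the other summands.

\begin{proposition}\label{accept}
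If $j\in\Acc$, then $f\simeq g_j$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset\pi_d(Y)$ be generated by the products $[q,\beta]$ with $q\in S$ and $\beta\in\pi_{d-2}(Y)$. We first show that $w(c_j)\in\Gamma$. For $c=(q;m_1,m_2)$ put
\[
w^*(c)=\bigl[\,[\Delta^{m_1}x_1,o_1],\ [[q,\Delta^{m_2}x_2],o_2]\,\bigr].
\]
The Jacobi identity and (Y1) give
\[
w(c)+w^*(c)=\bigl[q,\ [[\Delta^{m_1}x_1,o_1],[\Delta^{m_2}x_2,o_2]]\bigr]\in\Gamma.
\]
Since $G$ fixes the states, applying $\Delta^m$ to (Y2) yields $[q,\Delta^{m+u}x_i]=[q',\Delta^{m+v}x_i]$. Together with (Y3), this shows that a move on the first counter preserves $w(c)$, and a move on the second preserves $w^*(c)$. Hence every move preserves $w(c)$ modulo $\Gamma$. As $w(c)=0$ in the state $q_+$, Lemma \ref{machine} gives $w(c_j)\in\Gamma$.

It remains to see that each $[q,\beta]$ fixes the class of $f$. Choose a parallel copy of the factor $q$ of $E$, with a product neighborhood $S^3\times D^{d-3}$ missing the base point. After a homotopy, $f$ equals $q\circ\pr_1$ on this neighborhood. The maps from the neighborhood that agree with $q\circ\pr_1$ on the boundary are classified, relative to the boundary, by $\pi_{d-3}(\mathrm{Map}(S^3,Y),q)$. The evaluation fibration gives an exact sequence
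\[
\pi_{d-2}(Y)\xrightarrow{\ \partial\ }\pi_d(Y)\longrightarrow\pi_{d-3}(\mathrm{Map}(S^3,Y),q),
\]
whose second arrow adds a class to $q\circ\pr_1$ on a small disc. By G.~W.~Whitehead's theorem \cite{Whi46}, $\partial\beta=\pm[q,\beta]$. Thus $f\#[q,\beta]\simeq f$.
\end{proof}

For $j\in\Rej$ we need more than $f\not\simeq g_j$: the two maps must remain distinct on every space that detects $\mu$. Let $I$ be the abelian Lie algebra with basis $S$ in degree $2$, so that $\langle I\rangle$ is the rationalization of $E$.

\begin{lemma}\label{loop}
Let $L$ be a Lie algebra of finite type containing $I$, and let $f'\co E\to\langle L\rangle$ be the induced map. Let $w\in L_{d-1}$, and suppose that a linear functional $\lambda$ on $L_{d-1}$ satisfies $\lambda([I,L_{d-3}])=0$ and $\lambda(w)\neq0$. If a map $h\co V\to E$ satisfies $f'h\simeq(f'\#w)h$, then $h^*\mu=0$.
\end{lemma}

\begin{proof}
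Let $(\Lambda U,\mathrm{d})$ be the cochain algebra of $L$, and let $U_0\subset U$ be the annihilator of $I$. The model $\Lambda U\to\Lambda(a_q)$ of $f'$ kills $U_0$. Regard $\lambda$ as an element of $U^d$. The hypothesis says that $\mathrm{d}\lambda\in\Lambda^2U_0$.

The free loop fibration of $\langle L\rangle$ has the model $\Lambda U\otimes\Lambda sU$ with $\mathrm{d}(su)=-s(\mathrm{d}u)$, where $s$ is extended to a derivation of degree $-1$ \cite{VS76}. Its pullback $F\to E$ along $f'$ has the model $\Lambda(a_q)\otimes\Lambda sU$. Since $s(\mathrm{d}\lambda)\in U_0\otimes sU_0$, the element $s\lambda$ is a cocycle there. We obtain a class $\sigma\in H^{d-1}(F;\Q)$ that takes a nonzero value on the adjoint $\hat w\co S^{d-1}\to\Omega\langle L\rangle$ of $w$ in the fiber.

Put $g'=f'\#w$. We may assume that $f'$ is constant on a disc $D\subset E$, that $g'|_D$ represents $w$, and that $g'=f'$ on $E^\circ=E\setminus\mathrm{int}\,D$. Let $F'\to E$ be the fibration whose fiber over $e$ consists of the paths from $f'(e)$ to $g'(e)$. The fibrations $F$ and $F'$ have the same restriction $F^\circ$ over $E^\circ$. The fibers are connected, so excision gives
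\[
H_d(F',F^\circ;\Q)\cong H_d(E,E^\circ;\Q)\cong\Q.
\]
A generator is the section of $F'$ over $D$ defined by a contraction of $D$ to a boundary point. Its restriction to $\partial D$ is the graph of $\pm\hat w$ in $\partial D\times\Omega\langle L\rangle$. Inside $D\times\Omega\langle L\rangle\subset F$, this graph is homologous to $\pm\hat w$, so $\sigma$ does not vanish on it. Hence the boundary map $H_d(F',F^\circ;\Q)\to H_{d-1}(F^\circ;\Q)$ is injective. Since $H_d(E;\Q)\cong H_d(E,E^\circ;\Q)$, it follows that $H_d(F';\Q)\to H_d(E;\Q)$ is zero. A homotopy $f'h\simeq g'h$ is a lift of $h$ to $F'$, and so $h^*\mu=0$.
\end{proof}

\begin{proposition}\label{reject}
Let $j\in\Rej$, and let $h\co V\to E$ be a map from a CW complex. If $fh$ and $g_jh$ are freely homotopic in $Y_j$, then $h^*\mu=0$.
\end{proposition}

\begin{proof}
We construct a Lie algebra from the machine, and map the universal cover of $Y_j$ to its realization.

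\emph{The Lie algebra.} For $i=1,2$, let $J_i\subset I\otimes A$ be spanned by
\begin{itemize}
\item the subspace $q_+\otimes A$;
\item the elements $q\otimes T^{m+u}-q'\otimes T^{m+v}$, for $m\geq0$ and shifts $(i;q,u;q',v)$;
\item the elements $q\otimes T^u-q'\otimes T^v$, for tests $(i;q,u;q',v)$.
\end{itemize}
Put $C_i=A\oplus(I\otimes A)/J_i$. This is an $I$--module, where $q$ sends $a\in A$ to $q\otimes a$ and kills the second summand. Let $C_i^G$ be the module of all functions $G\to C_i$, and put
\[
\mathfrak n_i=C_i^G\oplus\Q[G]\oplus C_i.
\]
We make $\mathfrak n_i$ a Lie algebra by setting $[\theta,\gamma]=\theta(\gamma)$ for $\theta\in C_i^G$ and $\gamma\in G$, with the first two summands abelian and $C_i$ central. The grading is determined by giving $\Q[G]$ degree $2$ and $A$--valued functions degree $\dim x_i-1$. With the trivial action on $\Q[G]$, the algebra $I$ acts on $\mathfrak n_i$ by derivations. It then acts on the free product $\mathfrak n=\mathfrak n_1*\mathfrak n_2$, and we can form $I\ltimes\mathfrak n$.

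\emph{The functional.} Define a functional on $C_1\otimes C_2$ by
\[
(q\otimes T^{m_1})\otimes T^{m_2}\mapsto\chi(q;m_1,m_2),\qquad
T^{m_1}\otimes(q\otimes T^{m_2})\mapsto-\chi(q;m_1,m_2),
\]
and by zero on the other two summands. It is well defined by Lemma \ref{machine}(2) and the choice of $A$, and it vanishes on $I\cdot(C_1\otimes C_2)$.

There is an $I$--linear map $\mathfrak n\to C_1\otimes C_2$ sending $[y_1,y_2]$ to $y_1\otimes y_2$ for $y_i\in C_i$. Indeed, the enveloping algebra of $\mathfrak n$ is the direct sum of the alternating tensor products of the augmentation ideals $\overline{\mathcal U}\mathfrak n_1$ and $\overline{\mathcal U}\mathfrak n_2$. Project onto the summand $\overline{\mathcal U}\mathfrak n_1\otimes\overline{\mathcal U}\mathfrak n_2$. Then project each factor onto $\mathfrak n_i$ using the Poincar\'e--Birkhoff--Witt symmetrization, which commutes with derivations, and finally onto $C_i$.

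By composition we get a functional $\lambda$ on $\mathfrak n_{d-1}$ that vanishes on $[I,\mathfrak n_{d-3}]$. Consider the bracket of $q_0\otimes T^{\ell_j}\in C_1$ with $1\in A\subset C_2$,
\[
w=[\,q_0\otimes T^{\ell_j},\,1\,]\in\mathfrak n_{d-1}.
\]
It satisfies $\lambda(w)=\chi(c_j)=1$.

\emph{The map.} For $\gamma\in G$, let $\theta_{i,\gamma}\in C_i^G$ be the function $\gamma'\mapsto\varphi(\gamma'^{-1}\gamma)\in A$. Let $L\subset I\ltimes\mathfrak n$ be generated by $I$, these functions, and the two copies of $G$. It is an increasing union of finitely generated subalgebras containing $I$. Let $f'\co E\to\langle L\rangle$ be induced by $I\subset L$.

The universal cover $\widetilde B$ is $\widetilde K\times E$ with four spheres attached for each $\gamma\in G$. Define $\psi\co\widetilde B\to\langle L\rangle$ to be $f'\circ\pr_2$ on $\widetilde K\times E$, and on the spheres by
\[
\psi_*(\gamma x_i)=\theta_{i,\gamma},\qquad\psi_*(\gamma o_i)=\gamma\in\mathfrak n_i.
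\]
Lemma \ref{phi} gives
\[
\psi_*(\gamma\Delta^mx_i)=T^m\theta_{i,\gamma},\qquad
\psi_*\bigl(\gamma\cdot[[q,\Delta^mx_i],o_i]\bigr)=q\otimes T^m\in C_i.
\]
By the definition of $J_i$, the map $\psi$ kills every translate of (Y1)--(Y3), and so it extends over $\widetilde Y$. We also have $\psi_*(\gamma\cdot w(c_j))=w$ for \emph{every} $\gamma$. Put $g'=f'\#w$. Then $\psi$ takes every lift of $f$ to $f'$, and every lift of $g_j$ to a map that is based homotopic to $g'$. Since $\psi$ is constant on $\widetilde K$, it extends over the second copy of $\widetilde K\times E$ by a map homotopic to $g'\circ\pr_2$. Thus $\psi$ is defined on $\widetilde Y_j$.

\emph{Conclusion.} Rational cohomology classes are detected on finite connected subcomplexes, so we may assume that $V$ is finite and connected. Lifting the homotopy $fh\simeq g_jh$ to $\widetilde Y_j$ and applying $\psi$, we get $f'h\simeq g'h$. By compactness this homotopy lies in a finite stage of the telescope $\langle L\rangle$, whose Lie algebra we may assume to contain $w$. Lemma \ref{loop} now shows that $h^*\mu=0$.
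\end{proof}

\section{Topological complexity with a prescribed fundamental group}

Our upper bounds use the argument behind the product inequality of \cite{Far03}. Call a function to the non--negative integers a \emph{level function} if all the sets $\{\nu\leq k\}$ are closed.

\begin{lemma}\label{level}
Let $X$ be a finite connected complex, and let $\nu_1,\dots,\nu_s$ be level functions on $X\times X$. If each set on which all the $\nu_i$ are constant admits a section, then $\TC(X)\leq1+\max(\nu_1+\dots+\nu_s)$.
\end{lemma}

\begin{proof}
Near any point, each $\nu_i$ is at least its value at that point. On the locally closed set $\{\nu_1+\dots+\nu_s=k\}$, each $\nu_i$ is therefore locally constant, and the two projections are homotopic. Since $X$ is an absolute neighborhood retract, they are homotopic on an open neighborhood of this set.
\end{proof}

\begin{lemma}\label{upper}
Let $C$ be a finite connected complex with a subcomplex $E'\cong(S^3)^k$. Let $Z=(S^3)^z$ with $z\geq2\dim C+1$, and put
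\[
X=(C\times\{*\})\cup\bigl(E'\times(Z\vee Z)\bigr).
\]
Then $\TC(X)\leq k+2z+1$.
\end{lemma}

\begin{proof}
Define a level function $\beta$ on $C\times C$ as follows. On $E'\times E'$ it is the number of coordinates in which the two points are not antipodal. On an open $i$--cell outside $E'\times E'$ it is $k+1+i$. Each level set admits a section. On $E'\times E'$ we use shortest arcs in the non--antipodal coordinates, and half circles directed by a unit vector field of $S^3$ in the others. The remaining level sets are topological sums of open cells.

The standard cells of $Z\vee Z$ have dimensions $3i$ with $i\leq z$. Let $\nu$ take the value $i$ on such a cell. On each level set of $\nu$, choose continuously a path to the base point, and take the constant path at the base point itself.

To move from $(y,p)$ to $(y',p')$ in $X$, first move $p$ to the base point, then move $y$ to $y'$ in $C$, and finally move the base point to $p'$. This is continuous wherever $\beta(y,y')$, $\nu(p)$ and $\nu(p')$ are constant. If $y,y'\in E'$, the sum of these three numbers is at most $k+2z$. Otherwise one of $p,p'$ is the base point, and the sum is at most $k+1+2\dim C+z\leq k+2z$. Apply Lemma \ref{level}.
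\end{proof}

\begin{theorem}\label{gap}
Let $r\geq1$ and $t=13nr+11$. There is a computable sequence of finite complexes $X_j$ with fundamental group $G$ such that
\[
\TC(X_j)\leq t\quad\text{for }j\in\Acc,\qquad\TC(X_j)\geq t+r\quad\text{for }j\in\Rej.
\]
\end{theorem}

\begin{proof}
For $i=1,\dots,r$, put $B_i=E^{i-1}\times Y_j\times E^{r-i}$. Using $\bar f$ or $\bar g$ in the $i$th position, we get maps $\bar f_i,\bar g_i\co K\times E^r\to B_i$, and $\bar f_i$ is the inclusion of a subcomplex. Form a chain $C$ by gluing $B_{i+1}$ to $B_i$ along $\bar f_{i+1}(y)\sim\bar g_i(y)$. All these maps are isomorphisms on fundamental groups, so $\pi_1(C)\cong G$. Also $\dim C=3nr+2$.

The \emph{ends} of the chain are the restrictions $\iota,\iota'\co E^r\to C$ of $\bar f_1$ and $\bar g_r$. Let $z=6nr+5$ and $Z=(S^3)^z$, so that $t=nr+2z+1$. Define $X_j$ by attaching two copies of $E^r\times Z$ to $C$ along $E^r\times\{*\}$, one by $\iota$ and one by $\iota'$. Then $\pi_1(X_j)\cong G$.

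If $j\in\Acc$, Proposition \ref{accept} applied in each block shows that $\iota\simeq\iota'$. Thus $X_j$ is homotopy equivalent to the complex of Lemma \ref{upper} with $E'=\iota(E^r)$, and $\TC(X_j)\leq t$.

Now let $j\in\Rej$. For each $i$ there is a map $\kappa_i\co C\to Y_j$ with
\[
\kappa_i\iota\simeq f\circ\pr_i,\qquad\kappa_i\iota'\simeq g_j\circ\pr_i.
\]
To construct it, use the projection on $B_i$. For $l\neq i$, map $B_l$ to $K\times E$ by the $K$--component of $R$ and the $i$th coordinate, and follow this by $\bar f$ if $l<i$ and by $\bar g$ if $l>i$. These maps agree up to homotopy where the blocks are glued, so they can be assembled. We extend $\kappa_i$ to $X_j$ through the retraction onto $C$ that forgets the $Z$--coordinates.

Let $\Pi=(E^r\times Z)\times(E^r\times Z)$, with coordinate projections $(e_1,\dots,e_r,p)$ and $(e'_1,\dots,e'_r,p')$. The two attached copies give a map $\Pi\to X_j\times X_j$. Let $V\subset\Pi$ be the preimage of an open set that admits a section. Then the two resulting maps $V\to X_j$ are homotopic, and we compose them with three kinds of maps.
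\begin{itemize}
\item There is a map $X_j\to Z$ that is the projection on the first attached copy and is constant elsewhere. It shows that $p|_V$ is null--homotopic. Likewise $p'|_V$ is null--homotopic.
\item The map $\kappa_i$ gives $fe_i\simeq g_je'_i$ on $V$.
\item The $E$--component of $R\kappa_i$ gives $e_i\simeq e'_i$ on $V$.
\end{itemize}
Hence $fe_i\simeq g_je_i$ on $V$, and Proposition \ref{reject} shows that $e_i^*\mu$ vanishes on $V$.

The following classes of $\Pi$ thus vanish on every such $V$: the $2z$ generators coming from the two copies of $Z$, the $nr$ classes $e_i^*a_q-e_i'^*a_q$, and the $r$ classes $e_i^*\mu$. We have
\[
e_i^*\mu\cdot\prod_{q\in S}(e_i^*a_q-e_i'^*a_q)=\pm\,e_i^*\mu\cdot e_i'^*\mu,
\]
so the product of all $2z+nr+r$ classes generates the top cohomology of $\Pi$. By the usual relative cup product argument, $2z+nr+r$ such sets $V$ cannot cover $\Pi$. Therefore $\TC(X_j)\geq2z+nr+r+1=t+r$.
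\end{proof}

We can pass to manifolds at a small cost.

\begin{lemma}\label{manifold}
From a finite connected simplicial complex $X$ one can compute a closed triangulated manifold $M$ of dimension $2\dim X+3$ such that $\pi_1(M)\cong\pi_1(X)$, $\cat(X)\leq\cat(M)$ and $\TC(X)\leq\TC(M)\leq\TC(X)+2$.
\end{lemma}

\begin{proof}
Embed $X$ linearly in $\mathbb R^{2\dim X+1}$ with rational vertices, construct a regular neighborhood $X'$, and let $M=\partial(X'\times D^3)$. This manifold is obtained from $X'\times S^2$ by attaching cells of dimension at least $3$, so it has the same fundamental group as $X$.

By a collar argument, $M$ is the quotient of $X'\times S^2$ that collapses each sphere over $\partial X'$ to a point. It retracts onto $X'\times\{*\}\simeq X$, which gives the two lower bounds. Let $\nu$ be $0$ on $X'\times\{*\}$ and $1$ on its complement $\mathrm{int}\,X'\times(S^2\setminus\{*\})$. On each of these two sets we can move points continuously to $X'\times\{*\}$ within their spheres.

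Shrink an optimal open cover of $X'\times X'$ to a closed cover indexed by $0,\dots,\TC(X)-1$. The least index of a member containing a given point is a level function. Apply Lemma \ref{level} to its pullback to $M\times M$ and the two pullbacks of $\nu$.
\end{proof}

\begin{theorem}\label{mainA}
Let $G$ be an infinite finitely presented group, let $\varepsilon=1/(14n)$, and let $c\geq0$. No algorithm assigns to every closed triangulated manifold $M$ with $\pi_1(M)\cong G$ an integer $a(M)$ such that $\TC(M)\leq a(M)\leq(1+\varepsilon)\TC(M)+c$. This holds already for manifolds of one fixed dimension, depending on $c$.
\end{theorem}

\begin{proof}
Choose $r$ so large that $t=13nr+11$ satisfies $(1+\varepsilon)(t+2)+c<t+r$. Apply Lemma \ref{manifold} to the complexes of Theorem \ref{gap}. The resulting manifolds $M_j$ have fundamental group $G$ for all $j$, so such an algorithm would compute $a(M_j)$ for all $j$. The decidable set $\{j\mid a(M_j)<t+r\}$ would then contain $\Acc$ and miss $\Rej$.
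\end{proof}

\section{LS category and products of groups}

In this section, $G$ is a finitely presented group containing $H_1\times H_2$, where $H_1$ and $H_2$ are infinite and finitely generated. Let $K$ be a finite presentation complex of $G$. Let $\Delta_i$ be the Laplacian of $H_i$, and let $\varphi^{(i)}$ be the map of Lemma \ref{phi} for $H_i$. With one factor for each counter, the machine can run inside a single homotopy group.

\begin{proposition}\label{word}
There are a finite complex $Y$ with $\pi_1(Y)\cong G$ and $\cat(Y)\leq3$, and a computable sequence $\alpha_j\in\pi_7(Y)$, such that $\alpha_j=0$ for $j\in\Acc$ and $\alpha_j$ has infinite order for $j\in\Rej$.
\end{proposition}

\begin{proof}
Take the wedge of $K$ with $3$--spheres named $x_1$, $x_2$ and $q$ for $q\in S$. Obtain $Y$ by attaching cells along the following classes:
\begin{itemize}
\item $sx_1-x_1$ for the generators $s$ of $H_2$, and $sx_2-x_2$ for the generators $s$ of $H_1$;
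\item $[x_1,x_2]$ and $q_+$;
\item $\Delta_i^uq-\Delta_i^vq'$, for each shift $(i;q,u;q',v)$;
\item $[x_i,\Delta_i^uq-\Delta_i^vq']$, for each test $(i;q,u;q',v)$.
\end{itemize}
These cells and the $2$--cells of $K$ can all be attached to the wedge of the $1$--skeleton of $K$ with the $3$--spheres. Hence $\cat(Y)\leq3$.

For $c=(q;m_1,m_2)$ put
\[
\alpha(c)=[x_1,[x_2,\Delta_1^{m_1}\Delta_2^{m_2}q]]=[x_2,[x_1,\Delta_1^{m_1}\Delta_2^{m_2}q]],
\]
and let $\alpha_j=\alpha(c_j)$. This class is of the form in Remark \ref{effective}, with $\delta$ sending $q_0$ to $\Delta_1q_0$. Shifts preserve $\alpha(c)$ because $\Delta_1$ and $\Delta_2$ commute. A test on the first counter preserves it because $H_2$ fixes $x_1$, so that $\Delta_2^{m_2}$ can be moved inside the bracket of the test relation. The second counter is symmetric. Thus $\alpha_j=0$ for $j\in\Acc$.

Let $j\in\Rej$. Identify $(q;m_1,m_2)$ with $T^{m_1}\otimes T^{m_2}\otimes q$ in $U=A\otimes A\otimes\Q^S$. Let $J_0\subset U$ be spanned by the configurations with state $q_+$ and the differences $c-c'$ for shift moves $c\to c'$. For $i=1,2$, let $J_i$ be spanned by $J_0$ and the differences for test moves on the $i$th counter. Consider
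\[
U/J_0\ \oplus\ (U/J_1\oplus U/J_2)\ \oplus\ U/(J_1+J_2),
\]
with the three parts in degrees $2$, $4$ and $6$. Let $\xi_1$ act by the projections $U/J_0\to U/J_1$ and $U/J_2\to U/(J_1+J_2)$, and by zero elsewhere. Define $\xi_2$ symmetrically. These operators commute. Let $L$ be the semidirect product of the abelian Lie algebra $\Q\xi_1\oplus\Q\xi_2$ with this module.

We map $\widetilde Y$ to $\langle L\rangle$, sending $\widetilde K$ to the base point. For $h_i\in H_i$ set
\[
h_2x_1\mapsto\xi_1,\qquad h_1x_2\mapsto\xi_2,\qquad
h_1h_2q\mapsto\varphi^{(1)}(h_1)\otimes\varphi^{(2)}(h_2)\otimes q\in U/J_0,
\]
and send all other translates of the spheres to zero. All translates of the first three kinds of relations are killed, since $J_0$ is an $A\otimes A$--submodule. The translate by $\gamma$ of a test relation on the first counter is killed trivially if $\gamma\notin H_2$. If $\gamma\in H_2$, it goes to the class of
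\[
T^u\otimes\varphi^{(2)}(\gamma)\otimes q-T^v\otimes\varphi^{(2)}(\gamma)\otimes q'
\]
in $U/J_1$, which is zero. The same holds for the second counter, so the map is defined on $\widetilde Y$. It takes $\alpha_j$ to the class of $c_j$ in the rational vector space $U/(J_1+J_2)$. This class is nonzero, because $\chi$ descends to that quotient.
\end{proof}

The next lemma plays the role that the Adian--Rabin construction has in group theory: the vanishing of one element collapses an arbitrarily complicated space.

\begin{lemma}\label{amplify}
Let $Y$ be a finite connected complex, $\alpha\in\pi_7(Y)$ and $m\geq2$. There is a finite complex $X$ with $\pi_1(X)\cong\pi_1(Y)$ and the following properties.
\begin{enumerate}
\item If $\alpha=0$, then $X$ is homotopy equivalent to a wedge of $Y$ with spheres.
\item If $\alpha$ has infinite order, then $\cat(X)>m$.
\end{enumerate}
For the classes $\alpha_j$ of Proposition \ref{word}, these complexes form a computable sequence.
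\end{lemma}

\begin{proof}
We define wedges $W_k$ of two spheres of the same odd dimension, with classes $u_k,v_k$. Start with $W_0=S^3\vee S^3$, and choose the dimensions so that we have maps
\begin{align*}
\theta_1&=([\alpha,u_0],[\alpha,v_0])\co W_1\to Y\vee W_0,\\
\theta_{k+1}&=([u_k,[u_k,v_k]],[v_k,[u_k,v_k]])\co W_{k+1}\to W_k\qquad(k\geq1).
\end{align*}
For a based space $W$, let $W^{m,k}\subset W^m$ consist of the points with at most $k$ coordinates different from the base point. Thus $W^{m,1}$ is a wedge of $m$ copies of $W$.

Put $X^{[1]}=Y\vee W_0^{m,1}$, and let $\beta_1\co W_1^{m,1}\to X^{[1]}$ be given on the $i$th summand by $\theta_1$, using the $i$th copy of $W_0$. For $2\leq k\leq m$, let $X^{[k]}$ be the homotopy pushout of
\[
X^{[k-1]}\xleftarrow{\ \beta_{k-1}\circ\,\theta_k^{\times m}\ }W_k^{m,k-1}\hookrightarrow W_k^{m,k},
\]
with structure map $\beta_k\co W_k^{m,k}\to X^{[k]}$. Set $X=X^{[m]}$. The spaces glued in are simply connected, so $\pi_1(X)\cong\pi_1(Y)$. The class $\alpha$ enters only through $\beta_1$, and Remark \ref{effective} gives the last assertion.

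(1) We show by induction that every attaching map $\beta_{k-1}\circ\theta_k^{\times m}$ is null--homotopic. This holds for $k=2$, since $\beta_1$ is null--homotopic. If it holds for $k$, then
\[
X^{[k]}\simeq X^{[k-1]}\vee\bigl(W_k^{m,k}/W_k^{m,k-1}\bigr),
\]
and $\beta_k$ becomes the quotient map onto the second summand. That summand is a wedge of copies of $W_k^{\wedge k}$, hence a wedge of spheres. The next attaching map factors through a wedge of copies of $\theta_{k+1}^{\wedge k}$. Since $k\geq2$, this smash power factors through a wedge of iterated suspensions of $\theta_{k+1}$. These are null--homotopic, because Whitehead products suspend trivially.

(2) Each $\theta_k$ is injective on rational homotopy groups. For $k\geq2$, this holds because two linearly independent elements of the same bracket length in a free Lie algebra generate a subalgebra freely. For $k=1$, lift $\theta_1$ to the universal cover and retract that cover onto $\widetilde Y\vee W_0$. The rational loop space homology of this wedge is the free product of $H_*(\Omega\widetilde Y;\Q)$ with the tensor algebra on $u_0,v_0$, and $\alpha$ is nonzero in it by the Milnor--Moore theorem. The commutators $\alpha u_0-u_0\alpha$ and $\alpha v_0-v_0\alpha$ generate a free associative algebra. Indeed, a word in them is detected by its term $\alpha y_1\alpha y_2\cdots\alpha y_s$, with $y_i\in\{u_0,v_0\}$. This proves the injectivity.

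Map $X^{[1]}$ to $(Y\vee W_0)^m$ by letting the $i$th coordinate collapse all copies of $W_0$ except the $i$th. The composite with $\beta_1$ is homotopic to the restriction of $\theta_1^{\times m}$. By induction, this map extends over $X^{[k]}$ so that its composite with $\beta_k$ is homotopic to the restriction of $(\theta_1\cdots\theta_k)^{\times m}$. It follows that $\beta_m\co(W_m)^m\to X$, and hence its lift to $\widetilde X$, is injective on rational homotopy groups.

The mapping theorem of F\'elix and Halperin (\cite{FH82}, \cite[Theorem 28.6]{FHT01}) states that if a map of simply connected spaces is injective on rational homotopy groups, then the rational category of its source is at most that of its target. The space $(W_m)^m$ has rational cup length $m$. Therefore $\cat(X)\geq\cat(\widetilde X)\geq m+1$.
\end{proof}

\begin{theorem}\label{mainB}
Let $G$ be a finitely presented group containing a direct product of two infinite finitely generated groups, and let $m\geq7$. There are computable sequences of finite complexes $X_j$ and of closed triangulated manifolds $M_j$, all with fundamental group $G$, such that
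\begin{align*}
\TC(X_j)\leq5,\quad\TC(M_j)\leq7&\qquad\text{for }j\in\Acc,\\
\cat(X_j)>m,\quad\cat(M_j)>m&\qquad\text{for }j\in\Rej.
\end{align*}
In particular, no algorithm that halts on all inputs with fundamental group $G$ distinguishes the two cases.
\end{theorem}

\begin{proof}
Apply Lemma \ref{amplify} to the classes of Proposition \ref{word}. For $j\in\Acc$ we get $\cat(X_j)\leq3$, and so $\TC(X_j)\leq5$. For $j\in\Rej$ we get $\cat(X_j)>m$. Lemma \ref{manifold} provides the manifolds.
\end{proof}

\section{Consequences for finite spaces}

For a connected finite space $P$, let $\rho_1,\rho_2\co\sd^k(P\times P)\to P$ be the iterated last vertex map followed by the two projections. Then $\CC^k(P)$ is the least size of an open cover of $\sd^k(P\times P)$ on whose members $\rho_1\simeq\rho_2$ \cite{Tan18}. There are only finitely many open covers. Two maps of finite spaces are homotopic exactly when they lie in one component of the finite poset of all maps \cite{Sto66}. Hence $\CC^k(P)$ is a computable function of $(P,k)$.

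\begin{corollary}\label{finite}
Let $G$ be an infinite finitely presented group, and consider the finite spaces $P$ with $\pi_1(P)\cong G$.
\begin{enumerate}
\item No algorithm computes $\CC^\infty(P)$, even up to a bounded error.
\item No algorithm finds a number $k$ with $\CC^k(P)=\CC^\infty(P)$.
\item Suppose that an algorithm, given such a $P$, lists a possibly infinite sequence of correct lower bounds for $\TC(|\K(P)|)$. Then for some $P$ none of these bounds is sharp.
\end{enumerate}
\end{corollary}

\begin{proof}
If $P$ is the face poset of a triangulated manifold $M$, then $\pi_1(P)\cong\pi_1(M)$, and $\CC^\infty(P)=\TC(M)$ by \cite{Tan18}. Thus (1) follows from Theorem \ref{mainA}, and (2) follows from (1). If (3) failed, we could list the lower bounds and the numbers $\CC^k(P)$ simultaneously until they meet. This would compute $\CC^\infty(P)$.
\end{proof}

The proof of Theorem \ref{gap} compares two different subspaces of $X_j$, one in each factor of $X_j\times X_j$, and so it does not apply to the LS category. Theorem \ref{mainB} does apply to it, but requires two commuting infinite subgroups. We have not decided whether the LS category is computable when $G=\Z$, and we expect the two invariants to differ here.

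\begin{conjecture}
There is an algorithm that computes $\cat(|\K(P)|)$ for the finite spaces $P$ with infinite cyclic fundamental group.
\end{conjecture}

\end{document}
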